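# The Capacity of Uplink Network MIMO Systems Without Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Rayleigh block-fading uplink of a large periodic cellular network with power-law path loss. The base stations (BSs) reach a central station over backhaul links of capacity $C$, and no node has prior channel state information. We determine the Shannon sum capacity per cell up to an additive error that vanishes as the coherence time $T$ grows. With ideal backhaul and at most as many users as antennas per cell, it equals the coherent capacity at an explicit effective signal-to-noise ratio (SNR), uniformly in the transmit power. This gives the ceiling of full cooperation, including its constant term. For fully loaded cells at high SNR, we determine the capacity for every $C$. The converse covers all codes and all processing at the BSs, including channel estimation and decoding. Gaussian codebooks without pilots and compress-and-forward attain it. Conventional pilot-based reception falls short of the ceiling by at least a constant times $\log\log T$, whatever the training length.

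**Index Terms:** Network MIMO, noncoherent capacity, limited backhaul, channel training, compress-and-forward, rearrangement inequalities.

## I. Introduction

Joint processing of the signals of many base stations (BSs) at a central station (CS) can turn inter-cell interference into useful signal. Two resources limit this gain: the coherence time in which the channels of the user terminals (UTs) must be learned, and the backhaul over which the observations must be carried. Hoydis, Kobayashi and Debbah [1] treated both together. They optimized the training length in the lower bound of Hassibi and Hochwald [2], for oblivious BSs with a fixed quantizer. They left open whether the BSs should estimate channels or decode locally, and how interference from a larger network changes the picture. These are questions about capacity, and answering them requires a converse.

For a fixed number of antennas and identically distributed links, the noncoherent capacity is well understood at high signal-to-noise ratio (SNR) [3]. For unequal links, training can lose generalized degrees of freedom [4]. Lozano, Heath and Andrews [5] showed that the spectral efficiency of a large cooperative network saturates with the transmit power, for pilot-based schemes and for a restricted class of noncoherent inputs. Villacrés, Koch and Vazquez-Vilar [6] proved boundedness when all users draw their codebooks from one distribution. These works do not identify the capacity.

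With limited backhaul, the capacity is open in general even for known channels. Compress-and-forward was analyzed for cellular models in [7]. It is optimal among oblivious schemes [8], and it is within a constant gap per antenna of the cut-set bound [9], [10]. Improvements of the cut-set bound are available for one or two relays [11], [12]. For unknown channels, achievable rates with estimation at the BSs and at the CS are compared in [13].

In this paper, we assume that:

- The UTs use arbitrary codes and have no feedback.
- Each BS forwards an arbitrary function of its observations, at rate at most $C$.
- The CS decodes jointly, and all nodes know only the channel statistics.

Our main contribution is a formula for the capacity per cell with vanishing additive error. Theorem 1 treats ideal backhaul, uniformly in the SNR. Theorem 2 treats every backhaul capacity for fully loaded cells at high SNR. Theorem 3 bounds the loss of conventional training. To our knowledge, no previous result determines the capacity of this channel to this accuracy.

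The converse has three parts. First, a short public exchange reveals the scale of the interference while keeping the UTs independent. Second, a rearrangement inequality shows that white Gaussian inputs asymptotically minimize the cost of the unknown fading among independent inputs of given entropy. Third, under any good code the weak UTs make each received signal smooth at the scale of the noise. An entropy inequality then shows that no BS can do better than a Gaussian quantizer.

Section II describes the model and Section III states the results. Section IV evaluates them for a planar network, and Section V concludes. All proofs are in the appendices.

*Notations:* Logarithms are natural. We write $h$ for differential entropy, $\mathsf H$ for discrete entropy and $D(\cdot\|\cdot)$ for relative entropy. The conjugate transpose of $G$ is $G^*$, and Hermitian matrices are compared in the semidefinite order. The letter $c$ denotes positive constants that depend only on the layout and may change from line to line.

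## II. System Model

### A. Channel Model

There are $B=n^d$ cells, indexed by the torus $(\mathbb Z/n\mathbb Z)^d$. Distances are induced by a norm $|\cdot|$ on $\mathbb R^d$ whose unit ball has volume $\omega$. Square and hexagonal layouts with cells of unit area have $d=2$ and $\omega=\pi$. Each cell contains one BS with $M$ antennas and $U\le M$ single-antenna UTs. We write $b_i$ and $b_j$ for the cells of antenna $i$ and UT $j$.

In a coherence block of length $T$, antenna $i$ receives
$$y_i=\sum_j h_{ij}x_j+n_i\in\mathbb C^T,\qquad n_i\sim\mathcal{CN}(0,I). \tag{1}$$
The entries $h_{ij}\sim\mathcal{CN}(0,v_{ij})$ of $H$ and the noises are independent, also across blocks. If $j$ is the $s$th UT of its cell and $u$ is a fixed shortest representative of $b_i-b_j$, then $v_{ij}=a_s(u)>0$, where
$$a_s(u)=|u|^{-\alpha}\bigl(1+O(1/|u|)\bigr)\quad\text{as }|u|\to\infty,\qquad \alpha>d. \tag{2}$$
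The positions of the UTs within a cell and the short-range propagation law are thus arbitrary. Put $\gamma=\alpha/d$ and $\beta=\gamma-1$.

### B. Processing at the BSs

A code spans $L$ blocks. The UTs have independent messages, and every codeword has energy at most $LTP$. BS $b$ maps all its observations $Y_b$ to an index $J_b$ with at most $e^{LTC}$ values. This map may depend on the codebooks. The CS decodes from $J=(J_b)_b$, with vanishing average error probability as $L\to\infty$.

Let $\mathcal C(P,T,C)$ be the sum capacity per cell and channel use as $n\to\infty$. Our results hold whether this limit is taken as a limit inferior or a limit superior. The value $C=\infty$ means that the CS observes (1).

### C. Channel Training

In the conventional scheme [1], [2], the UTs send $\tau$ pilot symbols followed by Gaussian data of power $P$. The CS forms the minimum mean square error estimate $\hat H$ from the pilots and treats the estimation error as noise. With ideal backhaul, the rate per cell is
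$$R_{\rm net}(\tau)=\Bigl(1-\frac\tau T\Bigr)\frac1B\,\mathbb E\log\det\bigl(I+P\hat H^*K_z^{-1}\hat H\bigr), \tag{3}$$
where $K_z$ is diagonal with entries $1+P\sum_j\mathbb E|h_{ij}-\hat h_{ij}|^2$. We allow any deterministic pilots, of any power.

## III. Capacity per Cell

### A. Deterministic Equivalent

For $z>0$, let
$$\Psi(z)=\lim_{n\to\infty}\frac1B\,\mathbb E\log\det(zI+H^*H),\qquad \Psi_0=\lim_{z\downarrow0}\Psi(z). \tag{4}$$
Both limits exist and are finite by Lemma 1 below. If the CS knows $H$ and the backhaul is ideal, the capacity per cell is $\mathcal C_{\rm coh}(P)=U\log P+\Psi(1/P)$. Define
$$\kappa=\frac{U\omega\pi}{\gamma\sin(\pi/\gamma)},\qquad \rho=\kappa^\gamma PT^{-\beta}, \tag{5}$$
$$\Delta(P)=\min_{\eta>0}\bigl\{\gamma(\rho\eta)^{1/\gamma}+\eta-1-\log\eta\bigr\}. \tag{6}$$
The minimizer is the solution $\eta\in(0,1)$ of $(1-\eta)^\gamma=\rho\eta$. The *effective SNR* is
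$$P_{\rm eff}(P)=Pe^{-\Delta(P)}=P\,\eta\,e^{-\beta(1-\eta)}. \tag{7}$$
As a function of $\log\rho$, $\Delta$ has derivative $1-\eta\in(0,1)$. It tends to zero with $\rho$, and $\log\rho\le\Delta\le\log(1+\rho)+\gamma$.

**Theorem 1 (Ideal Backhaul).** *Let $U\le M$. Then*
$$\sup_{P>0}\bigl|\mathcal C(P,T,\infty)-\mathcal C_{\rm coh}(P_{\rm eff}(P))\bigr|\xrightarrow[T\to\infty]{}0. \tag{8}$$
*I.i.d. Gaussian inputs achieve this rate. In particular,*
$$\sup_{P>0}\mathcal C(P,T,\infty)=U\beta\log\frac Te-U\gamma\log\kappa+\Psi_0+o(1). \tag{9}$$

*Proof:* See Appendix B.

The short-range geometry enters (8) only through the coherent capacity. The whole cost of the unknown channel is the factor $e^{-\Delta}$ in SNR.

### B. Limited Backhaul

**Theorem 2 (Limited Backhaul).** *Let $U=M$ and $q=Pe^{(\Psi_0-C)/M}$. As $P$ and $T$ tend to infinity in any manner,*
$$\mathcal C(P,T,C)=M\log P_{\rm eff}\Bigl(\frac P{1+q}\Bigr)+\Psi_0+o(1), \tag{10}$$
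*uniformly in $C\ge0$. This rate is achieved by Gaussian inputs and distributed compression with white Gaussian test channels, with time sharing when $C$ is small.*

*Proof:* See Appendix C.

In this regime, local channel estimation, local decoding and structured codes therefore bring no gain beyond $o(1)$. For $P=o(T^\beta)$, (10) becomes
$$\mathcal C(P,T,C)=-M\log\bigl(e^{-C/M}+e^{-\mathcal C_{\rm coh}(P)/M}\bigr)+o(1). \tag{11}$$
This is the high-SNR form of the achievable rate in [7]. At $C=\mathcal C_{\rm coh}(P)$, it lies one bit per antenna below the cut-set value $\min\{C,\mathcal C_{\rm coh}(P)\}$. Theorem 2 shows that no scheme recovers any fixed part of this bit.

### C. The Cost of Training

**Theorem 3 (Training).** *For all $P$, all $T\ge3$, all $\tau$ and all pilots,*
$$\limsup_{n\to\infty}R_{\rm net}(\tau)\le U\beta(\log T-\log\log T)+c. \tag{12}$$

*Proof:* See Appendix D.

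The gap between (9) and (12) is unbounded. The proof of Theorem 1 closes it by using previously decoded symbols for channel estimation.

## IV. Numerical Results

We evaluate the formulas for $d=2$, $\omega=\pi$, $\alpha=4$ and $U=1$. Here $\rho=\pi^4P/(4T)$, and the effective SNR saturates at $P_\infty=4T/(e\pi^4)\approx T/66.2$. This is $11.8$ dB for $T=1000$ and $24.8$ dB for $T=20000$.

| $\rho$ | 0.01 | 0.1 | 1 | 10 | 100 |
|---|---|---|---|---|---|
| $P/P_{\rm eff}$ in dB | 0.85 | 2.54 | 6.86 | 14.74 | 24.39 |
| $P_\infty/P_{\rm eff}$ in dB | 16.50 | 8.20 | 2.52 | 0.40 | 0.04 |

Raising the power beyond $\rho=10$ gains about $0.4$ dB at most. These numbers evaluate the limiting expressions. Our proofs do not quantify their accuracy at a given $T$.

## V. Conclusion

We have determined the capacity per cell of the cooperative uplink without prior channel knowledge, up to a vanishing error. Noise, finite coherence time and limited backhaul combine into one effective SNR. Two limitations remain.

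*1) Loading:* Theorem 2 needs $U=M$. With spare antennas, a BS may profit from adapting its quantizer to the local channel. Overloaded cells are not covered by either capacity theorem.

*2) Regime:* The results concern periodic layouts and large $T$, and Theorem 2 also needs large $P$. Local decoding may be useful at moderate SNR.

## Appendix A: Auxiliary Results

Let $G'$ be independent of $G$, with a law invariant under multiplication by $e^{\mathrm i\varphi}$. Then
$$\mathbb E\log\det\bigl(zI+(G+G')^*(G+G')\bigr)\ge\mathbb E\log\det(zI+G^*G). \tag{13}$$
Indeed, by Cauchy–Binet, the determinant with $G+wG'$ is a sum of squared moduli of polynomials in $w\in\mathbb C$. Its logarithm is therefore subharmonic.

We often tile the torus with cubes of side $m$. The leftover fraction $O(m/n)$ is tiled with single cells and disappears as $n\to\infty$. Let $H_m$ be the channel matrix inside one cube, and let $\Psi_m(z)=m^{-d}\,\mathbb E\log\det(zI+H_m^*H_m)$. By (2), the links between a cube and its complement have total variance at most $cm^{d-\zeta}$, where $\zeta=\frac12\min\{1,\alpha-d\}$.

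**Lemma 1.** *The limits (4) exist and are finite, and $\Psi_m(z)\le\Psi(z)\le\Psi_m(z)+cm^{-\zeta}/z$. For each fixed $c_1$, $\Psi(z)-\Psi_m(z)\to0$ uniformly in $z\ge m^{-c_1}$.*

*Proof:* Deleting the links between cubes gives the lower bound, by (13). Fischer's inequality and $\log\det(G+G')\le\log\det G+\operatorname{tr}G^{-1}G'$ give the upper bound. Both apply to every limit point in (4), so $\Psi$ exists. Also $\Psi_0\ge\Psi_1(0+)>-\infty$, because $U\le M$.

Let $z_1=m^{-\zeta/4}$ and $z_2=m^{-\zeta/2}$. The last claim is immediate for $z\ge z_2$, and both $\Psi_m(z_1)$ and $\Psi_m(z_2)$ tend to $\Psi_0$. For $m^{-c_1}\le z\le z_2$, convexity in $\log z$ gives
$$\Psi_m(z)\ge\Psi_m(z_2)-\frac{4c_1}{\zeta}\bigl(\Psi_m(z_1)-\Psi_m(z_2)\bigr)=\Psi_0-o(1),$$
while $\Psi(z)\le\Psi(z_2)\to\Psi_0$. ∎

For gains $g_j\ge0$, define
$$\mathcal Z(P)=\sum_{|\mathcal S|\le T}\frac{T!}{(T-|\mathcal S|)!}\prod_{j\in\mathcal S}Pg_j. \tag{14}$$
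This equals $\mathbb E\det(I+\sum_jg_jx_jx_j^*)$ for independent $x_j\sim\mathcal{CN}(0,PI)$. The normalized terms of (14) define a law $\chi$ on sets $\mathcal S$. Put $\chi_j=\chi(j\in\mathcal S)$ and $\theta=T^{-1}\sum_j\chi_j\in[0,1)$.

**Lemma 2.** *Let the gains of the $U$ UTs at $u\in\mathbb Z^d$ be either $a_s(u)$, or $(\ell+|u|)^{-\alpha}\mathbf 1\{|u|>\ell\}$ with $1\le\ell^d=o(T)$. Then $T^{-1}\log\mathcal Z(P)=\Delta(P)+o(1)$, uniformly in $P$.*

The corresponding sums on the torus are at most $\mathcal Z(P)$ and converge to it as $n\to\infty$.

*Proof:* Let $\Sigma$ be the sum of a Poisson variable of mean $\eta T$ and Bernoulli variables of means $\eta TPg_j/(1+\eta TPg_j)$, all independent. Then
$$\mathcal Z(P)=T!\,e^{\eta T}(\eta T)^{-T}\prod_j(1+\eta TPg_j)\,\Pr(\Sigma=T).$$
At the $\eta$ that minimizes the prefactor, $\Sigma$ has mean $T$ and variance at most $T$. A sum of independent Bernoulli variables with an integer mean has a mode at that mean [14]. This extends to $\Sigma$ by taking limits. Chebyshev's inequality then gives $\Pr(\Sigma=T)\ge c/\sqrt T$. By Stirling's formula,
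$$\frac1T\log\mathcal Z(P)=\min_\eta\Bigl\{\frac1T\sum_j\log(1+\eta TPg_j)+\eta-1-\log\eta\Bigr\}+O\Bigl(\frac{\log T}T\Bigr),$$
an expression familiar from randomly spread CDMA [15].

We have $\int_{\mathbb R^d}\log(1+|u|^{-\alpha})\,du=\gamma\kappa/U$. Hence, for every $\epsilon>0$ and all $x>0$,
$$\Bigl|\sum_j\log(1+xg_j)-\gamma\kappa x^{1/\gamma}\Bigr|\le\epsilon x^{1/\gamma}+c_\epsilon\ell^d,$$
with $\ell=1$ in the first case. This follows from Riemann sums when $x^{1/\alpha}/\ell$ is large, and from monotonicity otherwise. The claim follows because $\Delta$ is 1-Lipschitz in $\log\rho$. ∎

The next lemma shows that (14) also gives a lower bound for arbitrary independent inputs. Its first step is a version of Busemann's random simplex inequality. See [16] for bounded densities in the real case, and [17] for complex convex bodies and the symmetrization used here.

**Lemma 3.** *Let finitely many independent $x_j\in\mathbb C^T$ have bounded densities $f_j$ with bounded supports. Put $\delta_j=h(x_j)+\log\|f_j\|_\infty$, and define $p_j$ by $T\log(\pi ep_j)=h(x_j)-2-\log(1+\delta_j)$. For every $P>0$ and every matrix $K>0$,*
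$$\mathbb E\log\det\Bigl(K+\sum_jg_jx_jx_j^*\Bigr)\ge\log\mathcal Z(P)+(1-\theta)\log\det K+\sum_j\chi_j\log\frac{p_j}P-2-\log T.$$

*Proof:* *Step 1.* Consider $T$ independent vectors with densities $f_j\le1/V_j$, supported in a fixed large centered ball. We claim that $\mathbb E\log|\det(x_1,\dots,x_T)|^2$ is smallest for uniform laws on centered balls of volumes $V_j$.

The set of such tuples of densities is weak-* compact. The functional is continuous, since $\log|\det|$ is locally integrable. Among its minimizers, choose one that minimizes $\sum_j\mathbb E\|x_j\|^2$.

Fix a unit vector $e$ and write $x_j=x_j'+z_je$ with $x_j'\perp e$. For fixed $x_j'$, the determinant is a linear form $\sum_jc_jz_j$. Replace every section $z\mapsto f_j(x_j'+ze)$ by its symmetric decreasing rearrangement in $\mathbb C$.

The Brascamp–Lieb–Luttinger inequality [18] states that this rearrangement does not decrease the integral of a product of nonnegative functions of real linear combinations of the $z_j$. Rotating each $z_j$ makes $c_j$ real. Hence $\Pr(|\det|\le t)$ does not decrease for any $t$, and the new tuple is again a minimizer.

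The second moment decreases strictly unless almost every section was already symmetric decreasing. So each law is invariant under rotation of the coordinate along $e$, for every $e$. These rotations generate the unitary group. For unitarily invariant laws, the functional is $\sum_j\mathbb E\log\|x_j\|^2$ plus a constant, and balls minimize this.

*Step 2.* Let $X_{\mathcal S}$ have columns $x_j$, $j\in\mathcal S$, with $|\mathcal S|=s\le T$. Append $T-s$ independent columns that are uniform on a centered ball. The functional of Step 1 then differs from $\mathbb E\log\det X_{\mathcal S}^*X_{\mathcal S}$ by a constant, so balls minimize the latter too.

For balls, comparison with Gaussian vectors gives the value
$$\sum_{j\in\mathcal S}\bigl(\mathbb E\log\|x_j\|^2-\psi(T)\bigr)+\sum_{k=T-s+1}^T\psi(k),$$
where $\psi$ is the digamma function. Here $\mathbb E\log\|x_j\|^2=T^{-1}\log(V_jT!)-\log\pi-1/T$. Since $\log k-1/k\le\psi(k)\le\log k$,
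$$\mathbb E\log\det X_{\mathcal S}^*X_{\mathcal S}\ge\sum_{j\in\mathcal S}\log\frac{V_j^{1/T}}{\pi e}+\log\frac{T!}{(T-s)!}-2-\log T. \tag{15}$$

*Step 3.* Condition on the levels $\iota_j=\lfloor\log(\|f_j\|_\infty/f_j(x_j))\rfloor$, which preserves independence. We have $\delta_j-1\le\mathbb E\iota_j\le\delta_j$, so $\mathsf H(\iota_j)\le1+\log(1+\delta_j)$. Given $\iota_j=k$, the density is at most $\|f_j\|_\infty e^{-k}/\Pr(\iota_j=k)$. Averaging (15) therefore replaces $V_j^{1/T}/(\pi e)$ by $p_j$.

*Step 4.* Expand
$$\det\Bigl(K+\sum_jg_jx_jx_j^*\Bigr)=\det K\sum_{|\mathcal S|\le T}\det(X_{\mathcal S}^*K^{-1}X_{\mathcal S})\prod_{j\in\mathcal S}g_j.$$
Use $\log\sum_{\mathcal S}t_{\mathcal S}\ge\sum_{\mathcal S}\chi(\mathcal S)\log(t_{\mathcal S}/\chi(\mathcal S))$. Then apply Step 3 to $K^{-1/2}x_j$, whose parameter is $p_j/(\det K)^{1/T}$. ∎

The last lemma is an entropy power inequality for noise that has a random covariance and depends weakly on the signal. It adapts Rioul's transport proof [19]. Its role resembles that of Courtade's inequality [20] in distributed compression.

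**Lemma 4.** *Let $\nu$ be a product law for a finite family $\xi=(x_j)$, and let $A(\xi)=A_0+\sum_jg_jx_jx_j^*$ with $A_0\ge I$. Assume $g_jx_j^*A_0^{-1}x_j\le\Lambda^3$ almost surely, where $\Lambda\ge e$. Let $Q,N\in\mathbb C^{MT}$ and $\xi$ have any joint law such that $Q$ has finite entropy and second moment. Put*
$$\mathcal D=\mathbb E\,D\bigl(\mathrm{Law}(\xi,N\mid Q)\,\big\|\,\nu(d\xi)\,\mathcal{CN}(0,I_M\otimes A(\xi))\bigr).$$
*Then, for $0<\mu<1$ and $0<t\le1/\log\Lambda$,*
$$\begin{aligned}h(Q-N\mid\xi)\ge{}&\mu h(Q)+(1-\mu)MT\log\pi e\\&+M\min_{K>0}\bigl\{\mathbb E_\nu\log\det(K+A)-\mu\log\det K\bigr\}-c\,\mathcal E,\end{aligned}$$
*where $\mathcal E=\mathcal D/t+tT\log^2\Lambda$.*

*Proof:* Assume $\mathcal D<\infty$. The minimum is attained because $A\ge I$. Both sides change equally under a linear change of coordinates in $\mathbb C^T$, so we may take the minimizer to be $I$, retaining $A_0>0$. Stationarity gives $\mathbb E_\nu(I+A)^{-1}=\mu I$. Write $\mathbf A=I_M\otimes A$, and let $\det_{\mathbb R}$ be the determinant on $\mathbb R^{2MT}$.

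*Concentration.* For a real symmetric $\mathbf K\ge0$, let $f(\xi)=\log\det_{\mathbb R}(\mathbf K+\mathbf A)$, and let $f_j$ be its value without $x_j$. Then $f-f_j=\log\det(I+G_j)$, where $G_j\ge0$ has size $2M$ and norm at most $\Lambda^3$. Also
$$\sum_j\operatorname{tr}G_j(I+G_j)^{-1}=\operatorname{tr}_{\mathbb R}(\mathbf K+\mathbf A)^{-1}(\mathbf A-I_M\otimes A_0)\le2MT.$$
Hence $0\le f-f_j\le c\log\Lambda$ and $\sum_j(f-f_j)^2\le cT\log^2\Lambda$.

The modified logarithmic Sobolev inequality [21, Thm. 6.6] states that, for all real $s$,
$$\operatorname{Ent}(e^{sf})\le\sum_j\mathbb E\bigl[e^{sf}\bigl(e^{-s(f-f_j)}+s(f-f_j)-1\bigr)\bigr].$$
Herbst's argument gives $\log\mathbb E_\nu e^{\pm t(f-\mathbb E_\nu f)}\le ct^2T\log^2\Lambda$. By the Donsker–Varadhan inequality, every law $\nu'$ satisfies
$$|\mathbb E_{\nu'}f-\mathbb E_\nu f|\le D(\nu'\|\nu)/t+ctT\log^2\Lambda. \tag{16}$$

*Transport.* Write $Q=\Phi(Z)$, where $Z\sim\mathcal{CN}(0,I)$ and $\Phi$ is the Brenier map. It is the gradient of a convex function and is invertible almost everywhere. For such maps between absolutely continuous laws, the Jacobian formula holds almost everywhere [22, Thm. 4.4]. Thus $h(Q)=MT\log\pi e+\mathbb E\log\det_{\mathbb R}\nabla\Phi(Z)$.

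Put $Z'=-\mathbf A^{-1/2}N$ and
$$G=(I+\mathbf A)^{-1/2}(Z+\mathbf A^{1/2}Z'),\qquad G'=(I+\mathbf A)^{-1/2}(\mathbf A^{1/2}Z-Z').$$
This transformation is unitary. So $(\xi,G,G')$ has divergence $\mathcal D$ from the product of $\nu$ and two standard Gaussian laws. Donsker–Varadhan gives $\mathbb E\|G\|^2\ge MT(1-t/2)-\mathcal D/t$. Hence
$$h(G\mid\xi,G')\ge MT\log\pi+\mathbb E\|G\|^2-\mathcal D\ge MT\log\pi e-c\,\mathcal E.$$

With $y=(I+\mathbf A)^{-1/2}G$ and $y'=\mathbf A^{1/2}(I+\mathbf A)^{-1/2}G'$, we have $Q-N=\Phi(y+y')+\mathbf Ay-y'$. As a function of $y$, this is the gradient of a strongly convex function. Therefore
$$h(Q-N\mid\xi)\ge h(G\mid\xi,G')-\mathbb E\log\det(I+\mathbf A)+\mathbb E\log\det\nolimits_{\mathbb R}(\nabla\Phi(Z)+\mathbf A).$$
Apply (16) conditionally on $Q$. At a cost $c\,\mathcal E$, we may then take $\xi\sim\nu$ independent of $Z$ in the last two terms.

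The function $s\mapsto\log\det_{\mathbb R}(\mathbf K^s+\mathbf A)$ is convex, by expansion in principal minors in an eigenbasis of $\mathbf K$. Its tangent at $s=0$ and stationarity give
$$\mathbb E_\nu\log\det\nolimits_{\mathbb R}(\mathbf K+\mathbf A)\ge2\,\mathbb E_\nu\log\det(I+\mathbf A)+\mu\log\det\nolimits_{\mathbb R}\mathbf K.$$
Taking $\mathbf K=\nabla\Phi(Z)$ completes the proof. ∎

## Appendix B: Proof of Theorem 1

From now on we omit terms that vanish when $L\to\infty$ and then $n\to\infty$, at fixed $P$ and $T$.

### 1) Achievability

Take i.i.d. $\mathcal{CN}(0,P)$ inputs in one block. The rate $I(X;Y)/(BT)$ is achievable. We bound it by letting earlier symbols act as pilots, as in [23].

Tile the torus with cubes of side $m=\lfloor T^{1/(2d)}\rfloor$. Let $H^{\rm in}$ contain the links inside cubes, and let $\Sigma_i=I+\sum_{j\text{ outside}}v_{ij}x_jx_j^*$, where "outside" refers to the cube of antenna $i$. At least $2T$ outside UTs have $v_{ij}\ge cT^{-\gamma}$. The mean of an inverse Wishart matrix then gives $P\,\mathbb E\operatorname{tr}\Sigma_i^{-1}\le cT^\gamma$. By the Hadamard and Jensen inequalities,
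$$I(H^{\rm in};Y\mid X)\le BMUm^d\log(1+cT^\gamma)=o(BT). \tag{17}$$
Hence $I(X;Y)\ge I(X;Y\mid H^{\rm in})-o(BT)$.

Given $H^{\rm in}$ and the inputs and outputs before time $t$, the outside gains of antenna $i$ are Gaussian. Their covariance $\Gamma_{it}$ depends only on the past inputs. Put $\sigma_{it}^2=1+P\operatorname{tr}\Gamma_{it}$, and let $\hat H_t$ be the conditional mean of $H$. The chain rule and the worst-case noise bound [2] give
$$I(X;Y\mid H^{\rm in})\ge\sum_{t=1}^T\mathbb E\log\det\bigl(I+P\hat H_t^*\operatorname{diag}(\sigma_{it}^{-2})\hat H_t\bigr).$$

Given the past inputs, $\hat H_t-H^{\rm in}$ is circularly symmetric and independent of $H^{\rm in}$. By (13), we may replace $\hat H_t$ by $H^{\rm in}$. By Cauchy–Binet, the result is convex and decreasing in the variables $\log\sigma_{it}^2$, which are independent of $H^{\rm in}$. We show below that
$$\frac1T\sum_t\mathbb E\log\sigma_{it}^2\le\Delta(P)+o(1). \tag{18}$$
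Jensen's inequality then gives the rate $U\log P_{\rm eff}+\Psi_m(1/P_{\rm eff})-o(1)$. Since $P_{\rm eff}\le cT^\beta$, this equals $\mathcal C_{\rm coh}(P_{\rm eff})-o(1)$ by Lemma 1.

To prove (18), drop the index $i$. The innovation variance at time $t$ has the form $\sigma_t^2\vartheta_t$, with $\vartheta_t=w_0+\sum_{a\ge1}w_aE_a$. Given the past, the $E_a$ are independent unit exponentials, the $w_a$ are the eigenvalues of $P\Gamma_t/\sigma_t^2$, and $w_0=\sigma_t^{-2}$. These weights sum to one, and $\prod_t\sigma_t^2\vartheta_t=\det\Sigma$.

Put $\varsigma_t=\sum_{a\ge1}w_a^2$. Convexity of $w\mapsto w^{-1}\log(1+sw)$ gives, conditionally, $\mathbb Ee^{-s\vartheta_t}\le(1+s\varsigma_t)^{-1/\varsigma_t}$. The formula $\log x=\int_0^\infty(e^{-s}-e^{-sx})\,ds/s$ then gives
$$\mathbb E\log\vartheta_t\ge\psi(1/\varsigma_t)+\log\varsigma_t\ge-\varsigma_t.$$
The rank-one update of $\Gamma_t$ and Jensen's inequality give, again conditionally,
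$$\mathbb E\Bigl[1-\frac{\sigma_{t+1}^2}{\sigma_t^2}\Bigr]=\sum_{a\ge1}w_a^2\,\mathbb E\frac{E_a}{\vartheta_t}\ge\sum_{a\ge1}\frac{w_a^2}{1+w_a}\ge\frac{\varsigma_t}2.$$
Thus $\sum_t\mathbb E\varsigma_t\le2\,\mathbb E\log(\sigma_1^2/\sigma_{T+1}^2)$.

The matrix $\Gamma_{T+1}$ differs from the diagonal prior covariance by rank at most $T$. Its trace is therefore at least the sum of all but the $T$ largest outside gains, which is at least $cT^{-\beta}$. Hence $\sum_t\mathbb E\varsigma_t\le c\log T$, and
$$\sum_t\mathbb E\log\sigma_t^2\le\log\mathbb E\det\Sigma+c\log T.$$
Lemma 2 now proves (18).

### 2) Side information

This part and the next are also used for Theorem 2. Fix any code of rate $R$ per cell, and let $X$ and $Y$ now span all $L$ blocks. Put
$$W=\min\{P,T^\beta\},\qquad\lambda=\log^2W,\qquad\Lambda=\lambda^{c_0},$$
where $c_0$ is a sufficiently large constant. Each $o(1)$ refers to $W\to\infty$ and is uniform over codes. The block index $k$ is usually suppressed. The bracket $\langle\cdot\rangle$ denotes expectation averaged over blocks and over cells or UTs.

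If $P>T^{\beta/2}$, put $\ell=(T/\lambda)^{1/d}$ and $g(u)=(\ell+|u|)^{-\alpha}$. Otherwise put $\ell=\infty$ and $g=0$. Call UT $j$ *near* cell $b$ if $|b-b_j|\le\ell$, and *far* otherwise. Write $g_{bj}=g(b-b_j)$. By (2), for large $W$ we have $g_{b_ij}\le v_{ij}$ for all UTs, and $v_{ij}\le cg_{b_ij}$ for far UTs.

Split $H=H^0+H^1$ into independent Gaussian parts, where $H^1$ has variances $g_{b_ij}$. Given $(X,H^0)$, the vectors $y_i$ are independent Gaussians with means $\sum_jh^0_{ij}x_j$ and covariances $A_{b_i}$, where
$$A_b=A_b(X)=I+\sum_jg_{bj}x_jx_j^*.$$

Consider any field $G_b=sI+\sum_jg_{bj}\Pi_j$ with $s>0$ and $\Pi_j\ge0$. The triangle inequality gives
$$G_b\le(1+|b-b'|/\ell)^\alpha G_{b'}. \tag{19}$$
Moreover,
$$\sum_jv_{ij}G_{b_j}\le cG_{b_i},\qquad\sum_jg_{bj}G_{b_j}\le c\,\ell^{d-\alpha}G_b\le\frac\Lambda WG_b. \tag{20}$$
For finite $\ell$, (20) follows from $\sum_{u'}(r+|u'|)^{-\alpha}g(u-u')\le cr^{d-\alpha}g(u)$, valid for $1\le r\le\ell$. To check this, note that $g(u-u')\le cg(u)$ if $|u|\le\ell$ or $|u-u'|\ge|u|/2$. In the remaining case, $(r+|u'|)^{-\alpha}\le cg(u)$.

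**Lemma 5.** *There is a discrete variable $\Omega$, generated from $X$ and independent randomness, with $I(X;\Omega)=o(BLT)$, such that the UTs are independent given $\Omega$. It determines, in each block, a field $F_b\ge I$ of the above form with*
$$F_b\le3A_b,\qquad g_{bj}\,x_j^*F_b^{-1}x_j\le\Lambda, \tag{21}$$
$$\langle\operatorname{tr}F_b^{-1}A_b\rangle\le\Lambda T,\qquad\langle\operatorname{tr}F_b\rangle\le\Lambda TP/W,\qquad\langle x_j^*F_{b_j}^{-1}x_j\rangle\le\Lambda TW. \tag{22}$$

*Proof:* If $g=0$, take $\Omega$ constant and $F_b=I$. Otherwise $\lambda$ is of order $\log^2T$. Tile the torus with boxes whose sides are of order $(T\lambda)^{1/d}$, and order them so that consecutive boxes are adjacent. Let $\Lambda_1$ be a power of $\lambda$ that exceeds the square of the factor in (19) for any two cells of a box.

Run the following protocol in each block. Mark each UT independently with probability $1/\lambda$. Start from $F_b=I$, and visit the UTs box by box.

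- UT $j$ computes $z_j=\sqrt{g(0)}\,F_{b_j}^{-1/2}x_j$ from the current field.
- If it is unmarked and $\|z_j\|^2\le\Lambda_1$, it passes.
- Otherwise it announces the nearest point $\hat z_j$ of $T^{-2}(\mathbb Z+\mathrm i\mathbb Z)^T$. This defines an approximation $\hat x_j$ of $x_j$, and $g_{bj}\hat x_j\hat x_j^*$ is added to every $F_b$.

Let $\Omega$ consist of all marks and messages. Fixing $\Omega$ imposes a separate condition on each codeword, so the UTs remain independent.

*Cost.* Track $\log\det F_o$ at a fixed cell $o$ of the current box. An announcement raises it by at least $\log(1+\|\hat z_j\|^2/\Lambda_1)$. Moving to the next box lowers it by at most $cT\log\lambda$. Its final mean is at most $cT\log(2+P)$, by the bound $F\le3A$ proved below. So, on average over blocks,
$$\mathbb E\sum_{j\text{ announcing}}\log\Bigl(1+\frac{\|\hat z_j\|^2}{\Lambda_1}\Bigr)\le\frac{cB\log\lambda}\lambda+cT\log(2+P).$$

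Each unmarked announcer contributes at least a constant to this sum, and $BU/\lambda$ UTs are marked on average. An announcement has a prefix code of length at most $cT(\log T+\log(1+\|\hat z_j\|^2/\Lambda_1))$, and a pass costs one bit. As $n\to\infty$, the cost per cell and channel use is therefore at most $c\log T\log\lambda/\lambda+c/T=o(1)$.

*Bounds.* Now let $F$ be the final field. The errors $e_j=x_j-\hat x_j$ satisfy $g(0)e_je_j^*\le T^{-3}F_{b_j}$. By (20), $\sum_jg_{bj}e_je_j^*\le F_b/8$. Let $A_b'$ be $A_b$ restricted to the announcers. It follows that $F_b\le3A_b'\le3A_b$ and $A_b'\le3F_b$.

Every UT therefore satisfies $g(0)x_j^*F_{b_j}^{-1}x_j\le\Lambda_1$. Together with (19), this proves (21), even with $\Lambda_1$ in place of $\Lambda$. The last two bounds in (22) follow from this, the power constraint and $I\le F_b\le3A_b$.

For the first bound in (22), we use the sampling argument of [24]. Let $A_{b,j}''$ be $A_b$ restricted to the marked UTs other than $j$. Put $t_j=g_{bj}x_j^*(A_{b,j}'')^{-1}x_j$. The sum of $t_j/(1+t_j)$ over marked UTs is at most $T$, and $t_j$ is independent of the mark of $j$. Hence $\mathbb E\sum_jt_j/(1+t_j)\le\lambda T$. Finally,
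$$g_{bj}x_j^*F_b^{-1}x_j\le\min\{\Lambda_1,3t_j\}\le(\Lambda_1+3)\frac{t_j}{1+t_j}.\qquad∎$$

Next we reveal a coarse version of the inputs. Put $D_b=W\Lambda^{-5}F_b$ and $\tilde x_j=x_j+w_j$. Given $(X,\Omega)$, the $w_j$ are independent across UTs and blocks, and uniform on $\{w:w^*D_{b_j}^{-1}w\le T+1\}$. They have covariance $D_{b_j}$ and entropy $\log\det(\pi eD_{b_j})-O(\log T)$. Define
$$\Theta=(\Omega,\tilde X,H^0),\qquad\tilde A_b=A_b(\tilde X)+F_b/\Lambda.$$
The UTs remain independent given $\Theta$. For a cell $b$, write $\Theta=(\Theta_b,\xi)$, where $\xi$ consists of the coarse inputs of the far UTs.

Let $E_b=\sum_jg_{bj}w_jw_j^*$. By (20), $\mathbb E[E_b\mid\Omega]\le\Lambda^{-4}F_b$. The Cauchy–Schwarz inequality and (21) give
$$A_b\le(1+1/\Lambda)\tilde A_b+2\Lambda E_b,\qquad\tilde A_b\le(1+4/\Lambda)A_b+2\Lambda E_b. \tag{23}$$
Consequently,
$$\langle\operatorname{tr}\tilde A_b^{-1}A_b\rangle\le T+cT/\Lambda,\qquad\langle\log\det\tilde A_b-\log\det A_b\rangle\le cT/\Lambda. \tag{24}$$

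Define $p$ by $h(\tilde X\mid\Omega)=BULT\log(\pi ep)$. By (22) and the Gaussian maximum entropy bound, $p\le P(1+\Lambda^{-4})$, and
$$\frac{I(X;\Omega,\tilde X)}{BLT}=U\log p-\frac UT\langle\log\det D_b\rangle+o(1)\le c\log\Lambda. \tag{25}$$

### 3) Two estimates

**Lemma 6.** *For each $P'\in(0,P]$ there is $\theta\in[0,1)$ with the following property. If the matrix $K\ge0$ for cell $b$ and block $k$ is a function of $(\Theta_b,\xi_{<k})$, then*
$$\frac1T\langle\log\det(K+\tilde A_b)\rangle\ge\Delta(P')+(1-\theta)\bigl\langle\log\bigl(1+(\det K)^{1/T}\bigr)\bigr\rangle+\theta\log\frac p{P'}-o(1). \tag{26}$$

*Proof:* If $g=0$, then $\Delta(P')=o(1)$, and Minkowski's determinant inequality gives (26) with $\theta=0$.

Otherwise, discard the near UTs and $F_b/\Lambda$ from $\tilde A_b$. Condition on $(\Theta_b,\xi_{<k})$. The far coarse inputs of block $k$ are then independent and bounded, and each has its conditional law given $\Omega$ and its own past. Apply Lemma 3 with $I+K$ and $P'$, then Lemma 2 and Minkowski's inequality.

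By translation invariance, the weights $\chi_j$ of a fixed UT sum over all cells $b$ to $\theta T/U$. By the chain rule, the conditional entropies average to $T\log(\pi ep)$. Each conditional density is bounded by the density value of $w_j$. Hence $\langle\delta_j\rangle\le I(X;\tilde X\mid\Omega)/(BUL)\le cT\log\Lambda$. By Jensen's inequality, the corrections in Lemma 3 contribute $O(T^{-1}\log T)$. ∎

**Lemma 7.** *Let $s\in\{0,\Lambda^2\}$. Form $Y^{(s)}$ by adding independent $\mathcal{CN}(0,sF_{b_i})$ noise to each $y_i$. Then*
$$\frac{h(Y^{(s)}\mid\Theta)}{BLT}\le M\log\pi e+\Psi_0+\frac1T\bigl\langle U\log\det D_b+(M-U)\log\det(\tilde A_b+sF_b)\bigr\rangle+o(1). \tag{27}$$

*Proof:* Work in one block. Put $\hat A_b=\tilde A_b+sF_b$ and
$$\mathbf H=H^0\otimes I_T,\qquad\mathbf D=\bigoplus_jD_{b_j},\qquad\hat{\mathbf A}=\bigoplus_i\hat A_{b_i},$$
$$\mathbf K=\mathbf H\mathbf D\mathbf H^*+\hat{\mathbf A},\qquad\Gamma=\mathbf D^{1/2}\mathbf H^*\hat{\mathbf A}^{-1}\mathbf H\mathbf D^{1/2}.$$
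Bound the entropy by the cross entropy with the Gaussian law of mean $H^0\tilde X$ and covariance $\mathbf K$. The residual is $-\mathbf Hw$ plus conditionally centered noise.

Since $\mathbf H^*\mathbf K^{-1}\mathbf H\le\mathbf D^{-1}$, the first part contributes at most $BUT$ to the mean quadratic form. By (23), the noise contributes at most
$$\mathbb E\operatorname{tr}\mathbf K^{-1}\hat{\mathbf A}+o(BT)=B(M-U)T+\mathbb E\operatorname{tr}(I+\Gamma)^{-1}+o(BT).$$
Since $\log(1+x)+1/(1+x)\le\log(e+x)$, the entropy is at most
$$BMT\log\pi e+\mathbb E\bigl[\log\det\hat{\mathbf A}+\log\det\mathbf D+\log\det(e\mathbf D^{-1}+\mathbf H^*\hat{\mathbf A}^{-1}\mathbf H)\bigr]+o(BT).$$

Fix $m$ and $z>0$. Apply Fischer's inequality to the last determinant, grouping the UTs into cubes of side $m$. For each cube, fix a cell $o$ in it and remove the antennas with $|b_i-o|>2\ell$. By (20), the total cost of these removals is at most
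$$c\sum_{i,j}g_{b_ij}\,\mathbb E\operatorname{tr}D_{b_j}\hat A_{b_i}^{-1}\le cBT\Lambda^{-3}.$$

By (19), the remaining matrix of a cube is at most
$$(1+o(1))\bigl[eI\otimes D_o^{-1}+G\otimes\hat A_o^{-1}\bigr]\le(1+o(1))\,(G+zI)\otimes\bigl(\hat A_o^{-1}+\tfrac ezD_o^{-1}\bigr).$$
Here $G$ is the Gram matrix of the cube's columns of $H^0$, with the antennas outside the cube weighted by $3^\alpha$. By (13) and the argument of Lemma 1, $\mathbb E\log\det(G+zI)\le m^d(\Psi(z)+cm^{-\zeta}/z)$. Also
$$\log\det\bigl(\hat A_o^{-1}+\tfrac ezD_o^{-1}\bigr)\le-\log\det\hat A_o+\tfrac ez\operatorname{tr}D_o^{-1}\hat A_o.$$
By (22) and (23), the last trace averages to at most $cT\Lambda^7/W=o(T)$. By (19), $\log\det\hat A_b=\log\det\hat A_o+o(T)$ throughout the cube. Let $W\to\infty$, then $m\to\infty$, then $z\to0$. ∎

### 4) Converse

If $P\le T^{\beta/2}$, then $\Delta(P)\to0$ as $T\to\infty$, and the bound $R\le\mathcal C_{\rm coh}(P)\le\mathcal C_{\rm coh}(P_{\rm eff})+U\Delta(P)$ suffices.

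Otherwise, Fano's inequality gives
$$BLT\,R\le I(X;\Omega,\tilde X)+h(Y\mid\Theta)-BLM\langle\log\det(\pi eA_b)\rangle.$$
Use (24), (25), (27) with $s=0$, and then (26) with $K=0$ and $P'=P$:
$$\begin{aligned}R&\le U\log p+\Psi_0-\frac UT\langle\log\det\tilde A_b\rangle+o(1)\\&\le U\log P_{\rm eff}+\Psi_0+U(1-\theta)\log\frac pP+o(1).\end{aligned}$$
Since $p\le P(1+o(1))$ and $\Psi_0\le\Psi(1/P_{\rm eff})$, this proves (8). Letting $P\to\infty$ in (7) gives $P_{\rm eff}\to(T/e)^\beta\kappa^{-\gamma}$, and (9) follows. ∎

## Appendix C: Proof of Theorem 2

We keep the notation of Appendix B. Put $P'=P/(1+q)$. The main term of (10) is
$$R^\star=C-Mr_0,\qquad r_0=\log(1+1/q)+\Delta(P'). \tag{28}$$
If $C\le M\log W-\frac12\log\Lambda$, then $q\to\infty$ and $P'T^{-\beta}\to0$, so $R^\star=C-o(1)$. Otherwise $R^\star\ge M\log W-\log\Lambda$, because $P_{\rm eff}(P')\ge c\min\{P',T^\beta\}$.

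### 1) Achievability

First let $C\ge\frac M2\log W$. Use Gaussian inputs, and let the test channel add independent noise of variance $q'\in[q,2q]$ to each received symbol, producing $\hat Y$. Treat a coherence block as one letter.

Compress-and-forward with successive Wyner–Ziv decoding [9] achieves the sum rate $I(X;\hat Y)/T$. The backhaul rates are $I(Y_b;\hat Y_b\mid\hat Y_1,\dots,\hat Y_{b-1})/T$, for any ordering of the BSs. Time sharing over the translates of one ordering makes each of them equal to $I(Y;\hat Y)/(BT)$.

We have $h(\hat Y)\le I(H^{\rm in};\hat Y\mid X)+h(\hat Y\mid H^{\rm in})$. Apply (17) to the first term. Apply the Gaussian maximum entropy bound in each cube to the second. Since $H_m$ is square, for every $z>0$,
$$\frac{I(Y;\hat Y)}{BT}\le M\log\frac P{q'}+\Psi(z)+\frac cz\Bigl(m^{-\zeta}+\frac{1+q'}P\Bigr)+o(1).$$
Here $(1+q')/P\to0$. Hence some $q'=qe^{o(1)}$ meets the backhaul constraint. The channel from $X$ to $\hat Y$ is (1) at SNR $P/(1+q')$, so Appendix B gives the rate $R^\star-o(1)$.

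For smaller $C$, use the scheme for $\frac M2\log W$ on a fraction of the blocks. This gives $C-o(1)$.

### 2) Smoothness of the received signals

We turn to the converse. Since $R\le C$, the two cases after (28) allow us to assume that
$$R\ge M\log W-\log\Lambda.$$

Let $S_b^{\rm near}$ be the part of $H^0X$ at BS $b$ that is due to the near UTs. Let $Z^-$ and $Z^+$ denote fresh Gaussian noises with covariances $\Lambda^{-2}F_b$ and $\Lambda^2F_b$ per antenna and block. Put $\varepsilon=\log^2\Lambda/\log W$, and note that $\varepsilon\ge1/\Lambda$. We claim that
$$\frac1B\sum_b\bigl[h(S_b^{\rm near}+Z^+\mid\Theta)-h(S_b^{\rm near}+Z^-\mid\Theta)\bigr]\le c\,\varepsilon LT. \tag{29}$$

Let $w'$ consist of independent $\mathcal{CN}(0,F_{b_j})$ vectors, and define the increasing function
$$\varphi(s)=\frac{h(X+\sqrt s\,w'\mid\Theta)-h(w'\mid\Omega)}{BLT}.$$
By (22), $\varphi(W)\le M\log W+c\log\Lambda$.

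By (20) and (22), the residual $Y-H^0(X+w')$, whitened by $F_b$, has average power at most $c\Lambda$. Since $A_b\ge F_b/3$, it follows that $I(X;Y\mid X+w',\Theta)\le cBLT\log\Lambda$. Also $I(X;X+w'\mid\Theta)=BLT\varphi(1)$. Fano's inequality and (25) thus give $R\le\varphi(1)+c\log\Lambda$. Therefore
$$\varphi(W)-\varphi(1)\le c\log\Lambda.$$

The interval $[W^{1/3},W^{2/3}]$ contains at least $c\log W/\log\Lambda$ disjoint intervals of the form $[s\Lambda^{-4},s\Lambda^4]$. For one of them, $\varphi(s\Lambda^4)-\varphi(s\Lambda^{-4})\le c\,\varepsilon$.

Choose $u\in\mathbb Z^d$ with $|u|^\alpha$ of order $s$. Then $|u|=o(\ell)$, so the UTs of cell $b+u$ are near $b$, and $F_{b+u}$ is comparable to $F_b$. Let $G$ be the $M\times M$ submatrix of $H^0$ from that cell to BS $b$. Its variances depend only on the column and are of order $1/s$.

Adding an independent signal cannot increase the entropy gained from extra noise, by data processing. Hence the bracket in (29) is at most its value with $S_b^{\rm near}$ replaced by the signal of cell $b+u$ alone. Multiply by $G^{-1}$ in each block. The noise covariances become $K_\pm=\Lambda^{\pm2}(G^*G)^{-1}\otimes F_b$.

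For independent Gaussian noises $Z_K$ and $Z_{K'}$ with the indicated covariances, the same data processing argument gives
$$h(x+Z_K)\le h(x+Z_{K'}+Z_K)\le h(x+Z_{K'})+\log\det(I+K'^{-1}K).$$
So we may replace $K_\pm$ by $s\Lambda^{\pm4}I_M\otimes F_{b+u}$, at a cost per block of at most
$$MT\,\mathbb E\Bigl[\log\Bigl(1+\frac{c\|G^{-1}\|^2}{s\Lambda^2}\Bigr)+\log\Bigl(1+\frac{cs\|G\|^2}{\Lambda^2}\Bigr)\Bigr]\le\frac{cT}\Lambda.$$
Here we used $\log(1+x)\le\sqrt x$ and the integrability of the inverse norm of a square complex Gaussian matrix. As $b$ runs over the torus, so does $b+u$. The cells are independent given $\Theta$, so summing proves (29).

### 3) The backhaul spent on noise

Fix $b$ and write $Y=Y_b$. Error bounds in this part hold on average over $b$. Put
$$S=(H^0X)_b+Z^-,\qquad N=Y-S,\qquad\tilde Y=Y+Z^+,\qquad V=(J_b,\tilde Y).$$
Let $\phi$ be the centered Gaussian density with covariance $\tilde A_b$ per antenna and block, and let $h_0=\mathbb E[-\log\phi(N)]$. By (24) and $\tilde A_b\ge F_b/\Lambda$,
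$$h(Y\mid X,\Theta)\le h(Y\mid S,\Theta)\le h_0\le h(Y\mid X,\Theta)+cLT/\Lambda. \tag{30}$$

We first show that the BS learns almost nothing about $N$ or the far UTs. Let
$$\mathcal D=\mathbb E\,D\bigl(\mathrm{Law}(\xi,N\mid Y,\Theta_b)\,\big\|\,\mathrm{Law}(\xi\mid\Theta_b)\,\phi\bigr).$$
The chain rule gives
$$\mathcal D=h_0-h(Y\mid S,\Theta)+h(Y\mid\Theta_b)-h(S\mid\Theta).$$
Independence of the UTs gives $h(S\mid\Theta)\ge h(S_b^{\rm near}+Z^-\mid\Theta)$.

Let $S^+=S_b^{\rm near}+Z^+$, with a fresh copy of $Z^+$. By (22) and $v_{ij}\le cg_{bj}$ for far UTs, $Y-S_b^{\rm near}$ has average power at most $c\Lambda$ after whitening by $F_b$. Therefore
$$\begin{aligned}h(Y\mid\Theta_b)&\le I(S_b^{\rm near};S^+\mid\Theta_b)+h(Y-S^+\mid\Omega)\\&\le h(S^+\mid\Theta_b)+cLT/\Lambda.\end{aligned}$$
Since $h(S^+\mid\Theta_b)=h(S^+\mid\Theta)$, (29) and (30) yield
$$\mathcal D\le c\,\varepsilon LT. \tag{31}$$

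Next, (30) gives $I(X;Y\mid S,\Theta)\le cLT/\Lambda$. The maximum entropy bound and (22) give $I(\tilde Y;Y\mid S,\Theta)\le cLT/\Lambda$. Hence
$$\mathsf H(J_b\mid X,H^0)=\mathsf H(J_b\mid X,S,\Theta)\ge I(V;Y\mid S,\Theta)-cLT/\Lambda.$$
Moreover,
$$h(Y\mid S,V,\Theta)=h(Y,N\mid V,\Theta)-h(S\mid V,\Theta)\le h(Y\mid V,\Theta_b)+h_0-h(S\mid V,\Theta).$$
With (30), these two relations give
$$\mathsf H(J_b\mid X,H^0)\ge h(Y-N\mid V,\Theta)-h(Y\mid V,\Theta_b)-cLT/\Lambda. \tag{32}$$

We now pass to single blocks. Let $\mathcal P_k=(\Theta_b,V,Y_{<k},N_{<k},\xi_{<k})$. Let $\nu_k$ be the law of $\xi_k$ given $(\Theta_b,\xi_{<k})$, which is a product law. Define
$$\mathcal D_k=\mathbb E\,D\bigl(\mathrm{Law}(\xi_k,N_k\mid Y_k,\mathcal P_k)\,\big\|\,\nu_k\phi_k\bigr),$$
where $\phi_k$ is the factor of $\phi$ for block $k$.

The variable $V$ is generated from $(Y,\Theta_b)$ and independent noise. The chain rule and convexity of relative entropy thus give $\sum_k\mathcal D_k\le\mathcal D$. We also have $I(\xi_k;\mathcal P_k\mid\Theta_b,\xi_{<k})\le\mathcal D_k$ and $I(Y;N,\xi\mid V,\Theta_b)\le\mathcal D$. Consequently,
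$$h(Y-N\mid V,\Theta)\ge h(Y-N,\xi\mid V,\Theta_b)-h(\xi\mid\Theta_b)\ge\sum_kh(Y_k-N_k\mid\xi_k,\mathcal P_k)-\mathcal D,$$
$$\sum_kh(Y_k\mid\mathcal P_k)\ge h(Y\mid V,\Theta_b,N,\xi)\ge h(Y\mid V,\Theta_b)-\mathcal D.$$

Apply Lemma 4 conditionally on $\mathcal P_k$, with $Q=Y_k$, $\nu=\nu_k$ and $A=\tilde A_b$. Its hypothesis holds because $A_0\ge F_b/\Lambda$, while (19), (21) and the support of $w_j$ give $g_{bj}\tilde x_j^*F_b^{-1}\tilde x_j\le\Lambda^2$.

Choose $t=\sqrt\varepsilon/\log\Lambda$. By (31), the total error is at most
$$cLT\sqrt\varepsilon\log\Lambda=cLT\,\frac{\log^2\Lambda}{\sqrt{\log W}}=o(LT).$$

Take $\theta$ from Lemma 6 for $P'$, and choose $\mu=(1-\theta)q/(1+q)$. Convexity in $\log x$ gives
$$(1-\theta)\log(1+x)\ge(1-\theta)\log(1+q)+\mu\log(x/q).$$
By (26), the minimum in Lemma 4, averaged and divided by $T$, is therefore at least
$$\Delta(P')+\log(1+q)-\mu\log q+\theta\log(p/P)-o(1).$$

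Define $r$ and $\hat q$ by
$$\sum_b\mathsf H(J_b\mid X,H^0)=BMLT\,r,\qquad\sum_bh(Y_b\mid V_b,\Theta_b)=BMLT\log(\pi e\hat q).$$
Substituting the preceding bounds in (32) gives
$$r\ge r_0-(1-\mu)\log\frac{\hat q}q+\theta\log\frac pP-o(1). \tag{33}$$

### 4) Completion of the converse

Let $Y$ and $\tilde Y$ again refer to all BSs, and put $\mathcal H=\mathsf H(J\mid H^0)/(BMLT)\le C/M$. The indices $J_b$ are independent given $(X,H^0)$. Fano's inequality thus gives $R/M\le\mathcal H-r$.

For a second bound on $\mathcal H$, note that
$$\mathsf H(J_b\mid\tilde Y_b,\Theta_b)=h(Y_b\mid\tilde Y_b,\Theta_b)-h(Y_b\mid V_b,\Theta_b)\le h(Z_b^+\mid\Omega)-h(Y_b\mid V_b,\Theta_b).$$
Hence
$$\begin{aligned}\mathsf H(J\mid H^0)&\le I(X;\Omega,\tilde X)+I(Y;\tilde Y\mid\Theta)+\sum_b\mathsf H(J_b\mid\tilde Y_b,\Theta_b)\\&\le I(X;\Omega,\tilde X)+h(\tilde Y\mid\Theta)-BMLT\log(\pi e\hat q).\end{aligned}$$
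By (25) and (27) with $U=M$, we get $\mathcal H\le\log(p/\hat q)+\Psi_0/M+o(1)$. By the definition of $q$, this reads
$$\log\frac{\hat q}q\le\log\frac pP+\frac CM-\mathcal H+o(1).$$

Combining this with (33) gives
$$\frac RM\le\mu\mathcal H+(1-\mu)\frac CM-r_0+\frac{1-\theta}{1+q}\log\frac pP+o(1)\le\frac CM-r_0+o(1).$$
The last step uses $\mathcal H\le C/M$ and $p\le P(1+o(1))$. Thus $R\le R^\star+o(1)$, uniformly in $C$. ∎

## Appendix D: Proof of Theorem 3

The rate is zero for $\tau=0$, so let $\tau\ge1$. The error covariance of row $i$ of $H$ is $\operatorname{diag}(v_{ij})_j$ minus a positive semidefinite matrix of rank at most $\tau$. By Weyl's inequalities, its trace is at least the sum of all but the $\tau$ largest gains. For large $n$, this is at least $c\tau^{-\beta}$. Hence $K_z\ge cP\tau^{-\beta}I$.

Also $\mathbb E\operatorname{tr}\hat H^*\hat H\le cB$. With $x=\tau/T$, Jensen's inequality gives
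$$R_{\rm net}(\tau)\le(1-x)U\log(1+c\tau^\beta)\le U\beta(\log T-x\log T+\log x)+c.$$
The right-hand side is largest at $x=1/\log T$, which proves (12). ∎

## References

[1] J. Hoydis, M. Kobayashi, and M. Debbah, "Optimal channel training in uplink network MIMO systems," *IEEE Trans. Signal Process.*, 2011, arXiv:1104.2049.

[2] B. Hassibi and B. M. Hochwald, "How much training is needed in multiple-antenna wireless links?" *IEEE Trans. Inf. Theory*, 2003.

[3] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, 2002.

[4] J. Sebastian and S. N. Diggavi, "Generalized degrees freedom of noncoherent MIMO channels with asymmetric link strengths," arXiv:1705.07355.

[5] A. Lozano, R. W. Heath Jr., and J. G. Andrews, "Fundamental limits of cooperation," *IEEE Trans. Inf. Theory*, 2013, arXiv:1204.0011.

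[6] G. Villacrés, T. Koch, and G. Vazquez-Vilar, "Fundamental limits of noncoherent massive random access networks," arXiv:2509.21300.

[7] A. Sanderovich, O. Somekh, H. V. Poor, and S. Shamai, "Uplink macro diversity of limited backhaul cellular network," *IEEE Trans. Inf. Theory*, 2009.

[8] I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," *IEEE Trans. Inf. Theory*, 2019.

[9] Y. Zhou, Y. Xu, W. Yu, and J. Chen, "On optimal fronthaul compression and decoding strategies for uplink cloud radio access networks," arXiv:1608.05768.

[10] S. Ganguly, S.-E. Hong, and Y.-H. Kim, "On the capacity regions of cloud radio access networks with limited orthogonal fronthaul," arXiv:1912.04483.

[11] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1510.04007.

[12] D. Gündüz, Y. Liu, and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.

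[13] J. Kang, O. Simeone, J. Kang, and S. Shamai, "Joint signal and channel state information compression for the backhaul of uplink network MIMO systems," arXiv:1306.0865.

[14] J. N. Darroch, "On the distribution of the number of successes in independent trials," *Ann. Math. Statist.*, 1964.

[15] S. Shamai and S. Verdú, "The impact of frequency-flat fading on the spectral efficiency of CDMA," *IEEE Trans. Inf. Theory*, 2001.

[16] G. Paouris and P. Pivovarov, "Randomized isoperimetric inequalities," arXiv:1607.00519.

[17] C. Saroglou and T. Wannerer, "Complex and quaternionic analogues of Busemann's random simplex and intersection inequalities," arXiv:2409.01057.

[18] H. J. Brascamp, E. H. Lieb, and J. M. Luttinger, "A general rearrangement inequality for multiple integrals," *J. Funct. Anal.*, 1974.

[19] O. Rioul, "Yet another proof of the entropy power inequality," *IEEE Trans. Inf. Theory*, 2017.

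[20] T. A. Courtade, "A strong entropy power inequality," *IEEE Trans. Inf. Theory*, 2018.

[21] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford Univ. Press, 2013.

[22] R. J. McCann, "A convexity principle for interacting gases," *Adv. Math.*, 1997.

[23] K. Takeuchi, R. R. Müller, M. Vehkaperä, and T. Tanaka, "On an achievable rate of large Rayleigh block-fading MIMO channels with no CSI," arXiv:1111.4626.

[24] M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford, "Uniform sampling for matrix approximation," in *Proc. ITCS*, 2015.
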